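\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\Zl}{\mathbb Z_\ell}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Qlb}{\overline{\mathbb Q}_\ell}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\M}{\mathrm M}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
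\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\simil}{sim}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Li}{Li}
\newcommand{\GQ}{\Gal(\Qb/\Q)}

\begin{document}

\title{Improved Lang--Trotter bounds for Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a cuspidal Siegel eigenform of genus two with Hecke eigenvalues $a_p$. For $a\ne0$, we prove that $a_p=a$ for $O(x/(\log x)^{5/4-\epsilon})$ primes $p\le x$, with no hypothesis on the functorial lift of $f$. For $a=0$ we obtain the exponent $4/3$, after removing a main term that occurs only for exceptional forms. The exponents previously known were below $11/10$ and $8/7$. The same argument turns a zero-free half-plane for Dedekind zeta functions into a power saving, and under GRH it gives $O(x^{7/8})$ for $a=0$. We also show that our exponents are optimal for majorants on $\GSp_4(\Zl)$.
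\end{abstract}

\maketitle

\section{Introduction}

Lang and Trotter \cite{LT} predicted that a non-CM elliptic curve over $\Q$ has a prescribed Frobenius trace at about $c\sqrt x/\log x$ primes $p\le x$, for a constant $c\ge0$. One can ask the same question of any compatible system of Galois representations, and V.~K.~Murty \cite{Mur} has extended the conjecture to a wide class of such systems. This paper concerns upper bounds for the systems that come from Siegel modular forms of genus two.

Let $f$ be a cuspidal Siegel eigenform of genus two, level $N$ and weight $(k_1,k_2)$, where $k_1\ge k_2\ge2$. Write $a_p$ for its $T_p$-eigenvalue and put
\[\pi_f(x,a)=\#\{p\le x : p\nmid N,\ a_p=a\}.\]
Call $f$ \emph{non-exceptional} if it has a cuspidal functorial lift to $\GL_4$ that is not an automorphic induction or a symmetric cube. For such $f$, let $F$ be the subfield of the coefficient field fixed by the inner twists, and let $n=[F:\Q]$. For non-exceptional $f$ and $a\in\OO_F$, Kumar, Kumari and Weiss \cite[Thm.~1.1]{KKW} give the bound
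\begin{equation}\label{eq:kkw}
\pi_f(x,a)\ll_{\epsilon,f}\frac{x}{(\log x)^{1+\alpha-\epsilon}},\qquad
\alpha=\begin{cases} n/(10n+1)&\text{if }a\ne0,\\ n/(7n+1)&\text{if }a=0.\end{cases}
\end{equation}
Our first theorem raises these values of $\alpha$ to $1/4$ and $1/3$, and removes the hypothesis on the lift.

\begin{theorem}\label{thm:uncond}
Let $f$ be any cuspidal eigenform of weight $k_1\ge k_2\ge 2$.
\begin{enumerate}
\item For every non-zero $a\in\C$,
\[\pi_f(x,a)\ll_{f,a}\frac{x(\log\log x)^{1/4}}{(\log x)^{5/4}}.\]
\item There is a rational number $\delta_f\ge0$ such that
\[\pi_f(x,0)=\delta_f\Li(x)+O_f\left(\frac{x(\log\log x)^{1/3}}{(\log x)^{4/3}}\right).\]
\item If $f$ is non-exceptional, then $\delta_f=0$ and the constant in \textup{(i)} is independent of $a$.
\end{enumerate}
\end{theorem}

For $1/2\le\theta<1$, let $\mathrm{QRH}(\theta)$ be the assertion that no Dedekind zeta function has a zero with real part greater than $\theta$. Thus $\mathrm{QRH}(1/2)$ is the Generalised Riemann Hypothesis (GRH).

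\begin{theorem}\label{thm:cond}
Assume $\mathrm{QRH}(\theta)$, and write $\mathcal E_\beta(x)=x^{1-(1-\theta)\beta}/(\log x)^{1-\beta}$. Let $f$ be as in Theorem~\ref{thm:uncond}.
\begin{enumerate}
\item For every non-zero $a\in\C$, we have $\pi_f(x,a)\ll_{f,a,\theta}\mathcal E_{1/6}(x)$.
\item We have $\pi_f(x,0)=\delta_f\Li(x)+O_{f,\theta}(\mathcal E_{1/4}(x))$.
\item If $f$ is non-exceptional, then $\pi_f(x,a)\ll_{f,\theta}\mathcal E_{2n/(11n+1)}(x)$ uniformly in $a\in\C$.
\end{enumerate}
\end{theorem}

For non-exceptional $f$, GRH therefore implies
\[\pi_f(x,0)\ll_f\frac{x^{7/8}}{(\log x)^{3/4}}.\]
The power of $x$ in \cite[Thm.~1.2]{KKW} is $1-n/(10n+1)$, which always exceeds $9/10$.

Building on \cite{OAI}, Cureton--Thorner \cite{CT} and Liu \cite{Liu} have recently obtained zero-free half-planes over all number fields. The main theorem of \cite{Liu} gives $\mathrm{QRH}(\theta)$ with $\theta=0.87488\ldots<7/8$. It is so far available only as a preprint, and we use it only in the next statement, which is the case $\theta=7/8$ of Theorem~\ref{thm:cond}.

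\begin{corollary}\label{cor:power}
Given the main theorem of \cite{Liu}, and without GRH,
\[\pi_f(x,a)\ll_{f,a}x^{47/48}\quad(a\ne0),\qquad \pi_f(x,0)=\delta_f\Li(x)+O_f(x^{31/32}).\]
\end{corollary}

\begin{remark}
All of these bounds are far from the conjectured ones, which are at most of order $\sqrt x$ for non-exceptional $f$. When $\theta=1/2$ and $a\in\OO_F$ is non-zero, Theorem~\ref{thm:cond}(iii) recovers the bound of \cite{KKW} and does not improve it. Section~\ref{sec:limits} identifies an obstruction to going further.
\end{remark}

For elliptic curves and elliptic modular forms, the first bounds are due to Serre \cite{Ser}. They were sharpened under GRH in \cite{MMS,Zyw}, and unconditionally in \cite{Wan,TZ}, where Thorner and Zaman reached $O(x(\log\log x)^2/(\log x)^2)$. For generic abelian surfaces, Cojocaru, Davis, Silverberg and Stange \cite{CDSS} proved \eqref{eq:kkw} with $n=1$, and with $\alpha=1/9$ for $a\ne\pm4$. A similar refinement, to $\alpha=n/(8n+1)$ for certain $a$, is noted in \cite[\S5]{KKW}. For trace zero on such surfaces, Cojocaru and Wang \cite{CW} obtained $O(x^{10/11})$ under GRH, and Bella\"iche \cite{Bel} obtained $O(x^{9/10})$ under GRH and Artin's conjecture. The smaller set of supersingular primes is studied in \cite{Wang,Hui}.

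\subsection{Other Galois representations}

Our arguments need very little information about $f$, and they also prove the following.

\begin{theorem}\label{thm:general}
Let $\ell$ be an odd prime, let $V$ be a $\Ql$-vector space of dimension $m$, and let $\rho\colon\GQ\to\GL(V)$ be continuous, semisimple and ramified at finitely many primes. Let $G$ be its image.
\begin{enumerate}
\item Suppose that $G$ contains an open group of scalars, and that its conjugacy classes have dimension at most $s$, where $s\ge1$. Fix $a\ne0$, let $C$ be the set of elements of $G$ of trace $a$, and put $\alpha=2/s$.
\item Alternatively, suppose that $m\ge3$ and that $G$ is open in $\SO(V)$ for a non-degenerate quadratic form on $V$. Let $C$ be the set of elements of $G$ having $-1$ as an eigenvalue, and put $\alpha=1/(m-2)$.
\end{enumerate}
In either case, the number of unramified $p\le x$ with $\rho(\Frob_p)\in C$ is
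\[O_{\rho,C}\big(x(\log\log x)^\alpha/(\log x)^{1+\alpha}\big).\]
\end{theorem}

\begin{corollary}\label{cor:av}
An abelian variety over $\Q$ of dimension $g$ has a given non-zero Frobenius trace at $O(x(\log\log x)^{1/g^2}/(\log x)^{1+1/g^2})$ primes $p\le x$. A non-CM elliptic newform of weight at least $2$ with integer coefficients has a given Hecke eigenvalue at $O(x\log\log x/(\log x)^2)$ primes $p\le x$.
\end{corollary}

The second assertion improves the bound of \cite{TZ} by a factor of $\log\log x$.

\subsection{Methods}

The effective Chebotarev theorem is strongest for an abelian extension of a field of small degree. Murty, Murty and Saradha \cite{MMS} reach such an extension through a Borel subgroup modulo a large prime $\ell$. For this one must know that the Frobenius polynomials split modulo many primes $\ell$. In genus two this is proved in \cite[\S6]{KKW} under GRH, and it is remarked there that an unconditional substitute, combined with \cite{TZ}, would improve \eqref{eq:kkw}.

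We avoid the question of splitting. As in \cite{Ser}, we fix a single prime $\ell$. We then cover the set of elements of trace $a$ by cosets, and let each coset have its own abelian extension.

\subsubsection{Non-zero trace}
Among the elements congruent to $g$ modulo $\ell^k$, the trace modulo $Q=\ell^{2k}$ is governed by a character of a congruence subgroup. The centraliser of $g$ fixes this character, whether or not that centraliser is split. This gives an abelian extension of a field of degree $O(Q^4)$. The subgroups involved are familiar from the construction of regular representations of $\GL_m(\Z/\ell^{2k}\Z)$ \cite{Shi,Hil}.

\subsubsection{Trace zero}
An element of $\GSp_4$ has trace zero exactly when its image in $\SO_5$ acts as $-1$ on some plane. Replacing the centraliser by the stabiliser of this plane lowers the degree to $O(Q^3)$. It also lowers the number of cosets from $O(Q^5)$ to $O(Q^3)$, which accounts for the gain under GRH.

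\subsection{Outline of the paper}
Section~\ref{sec:galois} collects what we need about the Galois representations of $f$. The covers are constructed in Section~\ref{sec:cover} and converted into prime counts in Section~\ref{sec:cheb}. Sections~\ref{sec:uncond} and~\ref{sec:cond} contain the proofs of the results above, and Section~\ref{sec:limits} shows that the covers are optimal.

\section{Galois representations attached to Siegel modular forms}\label{sec:galois}

Let $b\mapsto b^*$ be the adjoint on $\M_4$ for the symplectic form, so that $g^*=\simil(g)g^{-1}$ for $g\in\GSp_4$. The space
\[V_5=\{b\in\M_4: b^*=b,\ \tr b=0\}\]
has dimension five and carries the non-degenerate form $\tr(bb')$. Its elements have scalar squares. Conjugation defines the standard representation $\std\colon\GSp_4\to\SO(V_5)$, whose kernel is the group of scalars. If $g$ has similitude $\nu$ and eigenvalues $\lambda_1,\lambda_2,\nu/\lambda_2,\nu/\lambda_1$, then $\std g$ has eigenvalues $1,(\lambda_1/\lambda_2)^{\pm1},(\lambda_1\lambda_2/\nu)^{\pm1}$. Hence
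\begin{equation}\label{eq:std}
\det(1+\std g)=2(\tr g)^2/\simil(g).
\end{equation}

Let $\varepsilon$ be the central character of $f$, and let $E$ be the number field generated by its values and by the $a_p$ with $p\nmid N$. For $p\nmid N$, let $P_p\in\Qb[X]$ be the spinor Hecke polynomial. For every embedding $\iota\colon\Qb\to\Qlb$ there is a continuous semisimple representation
\[\rho_\iota\colon\GQ\to\GSp_4(\Qlb),\]
unramified outside $\ell N$, such that $\rho_\iota(\Frob_p)$ has characteristic polynomial $\iota(P_p)$, trace $\iota(a_p)$ and similitude $\iota(\varepsilon(p))p^{k_1+k_2-3}$. These representations are due to Taylor, Laumon and Weissauer; see \cite[\S3]{Wei}, which also proves that they are symplectic when $k_2=2$. For CAP and endoscopic forms they are built from characters and elliptic modular forms. Parts (i) and (ii) of Theorems~\ref{thm:uncond} and~\ref{thm:cond} use nothing else about $f$.

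The image of $\rho_\iota$ is a compact $\ell$-adic Lie group, and it stabilises a lattice over the integers of a finite extension of $\Ql$. Dimensions and Lie algebras of such groups are always taken over $\Ql$.

\begin{lemma}\label{lem:choice}
There are an odd prime $\ell$ and an embedding $\iota$ such that, after conjugation, the image $G$ of $\rho_\iota$ and its Lie algebra $\g$ have the following properties.
\begin{enumerate}
\item We have $\iota(E)\subset\Ql$, and the trace and similitude are $\Ql$-valued on $G$.
\item The algebra $\g$ is reductive, and its centre consists of semisimple matrices.
\item The natural map $(\g+\Ql\cdot1)\otimes_{\Ql}\Qlb\to\mathfrak{gsp}_4(\Qlb)$ is injective.
\item If some element of $G$ has four distinct eigenvalues, then $G\subset\GSp_4(\Ql)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If some $P_p$ has distinct roots, fix one such prime $p_0$ and let $E'$ be generated over $E$ by these roots. Otherwise let $E'=E$. Choose an odd $\ell$, different from $p_0$, that splits completely in $E'$. Then (i) follows from the density of Frobenius elements.

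By Clifford's theorem, every open normal subgroup of $G$ acts semisimply. So $\g$ acts semisimply, which gives (ii).

Let $B$ and $\overline B$ be the spans of $G$ over $\Ql$ and $\Qlb$. The algebra $\overline B$ is semisimple, so the trace form on it is non-degenerate. Choose a basis $g_1,\dots,g_r\in G$ of $\overline B$. The coordinates $c_i$ of any $g\in G$ are the unique solution of $\sum_ic_i\tr(g_ig_j)=\tr(gg_j)$, so they lie in $\Ql$. Thus $B\otimes\Qlb=\overline B$. Since $B$ contains $\g$ and $1$, we get (iii).

In the situation of (iv), some Frobenius element has distinct eigenvalues, so $p_0$ exists. The eigenprojections of $\rho_\iota(\Frob_{p_0})$ are rank one idempotents of $B$ with sum $1$. Each simple factor of $B$ contains one of them, and is therefore a matrix algebra over $\Ql$. Hence $G$ is conjugate into $\GL_4(\Ql)$. The alternating forms on which $G$ acts by its similitude form a subspace defined over $\Ql$. This subspace has a non-degenerate member over $\Qlb$, so it has one over $\Ql$.
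\end{proof}

For non-exceptional forms we use the open image theorem of Kumar, Kumari and Weiss.

\begin{theorem}[{\cite[Thm.~1.5]{KKW}}]\label{thm:image}
Let $f$ be non-exceptional. There are a number field $K$ and a set of primes $\ell$ of density one for which the $\ell$-adic representation of $f$, restricted to $\Gal(\Qb/K)$, is defined over $\OO_F\otimes\Zl$ and has image
\[\{g\in\GSp_4(\OO_F\otimes\Zl):\simil(g)\in(\Zl^\times)^{k_1+k_2-3}\}.\]
\end{theorem}

\begin{corollary}\label{cor:image}
Let $f$ be non-exceptional. There are an odd prime $\ell$ and embeddings $\iota_1,\dots,\iota_n$ taking $E$ into $\Ql$ such that, after conjugation, the image of $(\rho_{\iota_1},\dots,\rho_{\iota_n})$ has dimension $10n+1$ and lies between $\Sp_4(\Zl)^n$ and $\GSp_4(\Zl)^n$.
\end{corollary}

\begin{proof}
Take an odd $\ell$ as in Theorem~\ref{thm:image} that splits completely in $E$, and let the $\iota_i$ extend the $n$ embeddings of $F$. The group in Theorem~\ref{thm:image} then has finite index in the image. Let $g$ be a component of an element of the image. Then $\tr(g\gamma)\in\Zl$ for all $\gamma\in\Sp_4(\Zl)$, and these $\gamma$ span $\M_4(\Zl)$. So $g$ is integral, and likewise $g^{-1}$. As $g$ normalises $\mathfrak{sp}_4$, it lies in $\GSp_4(\Zl)$.
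\end{proof}

\section{Covering the level sets of the trace}\label{sec:cover}

In this section $\ell$ is odd, $\OO$ is a commutative $\Zl$-algebra that is free of finite rank, and $G$ is a closed subgroup of $\GL_m(\OO)$ of dimension $D$. Implied constants may depend on $G$. Let $\mu$ be the Haar probability measure, let $\g$ be the Lie algebra, and put
\[\g_0=\g\cap\M_m(\OO),\qquad G_k=\{g\in G:g\equiv1\bmod\ell^k\}.\]
Fix $k_0\ge1$ such that $G_k=\exp(\ell^k\g_0)$ for all $k\ge k_0$. We always assume that $k\ge k_0$.

For $X,X'\in\ell\M_m(\OO)$, we have $\exp X\equiv\exp X'\bmod\ell^k$ if and only if $X\equiv X'\bmod \ell^k$. Hence $[G:G_k]\asymp\ell^{Dk}$, and $\exp$ identifies the Haar measures of $\ell^{k_0}\g_0$ and $G_{k_0}$. Let $\mathfrak a\subset\g$ be a subspace of codimension $r$, and let $A$ be a subgroup of $G$ containing $\exp(\ell^{k_0}(\mathfrak a\cap\g_0))$. Since $\mathfrak a\cap\g_0$ is a direct summand of $\g_0$, the image of $A$ in $G/G_k$ has at least $\ell^{(k-k_0)(D-r)}$ elements. Therefore, uniformly in $\mathfrak a$,
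\begin{equation}\label{eq:index}
[G:AG_k]\ll\ell^{rk}.
\end{equation}

\begin{definition}
A \emph{cell} is a coset $gU$ of an open subgroup $U$, together with a subgroup $H$ of $G$ such that $g\in H$, $U\lhd H$ and $H/U$ is abelian. Its \emph{degree} is $[G:H]$.
\end{definition}

\begin{definition}\label{def:type}
A subset of $G$ has \emph{type $(d,e)$} if, for every real $Q\ge2$, it can be covered by $O(Q^e)$ cells $g_iU_i$ of degree $O(Q^d)$, such that $\sum_i\mu(U_i)\ll1/Q$ and all the $U_i$ contain $G_j$ for some $j\ll\log Q$.
\end{definition}

Type $(d,e)$ implies type $(d',e')$ whenever $d'\ge d$ and $e'\ge e$. It suffices to find the covers for $Q$ in a geometric progression. The notion does not depend on the embedding of $G$ in a matrix group, since any two lattices in $\g$ are commensurable.

\subsection{Cells attached to centralisers}

Let $s$ be an upper bound for the rank of $\Ad(g)-1$ on $\g$ as $g$ ranges over $G$. Equivalently, $s$ bounds the dimensions of the conjugacy classes.

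\begin{lemma}\label{lem:cells}
Suppose that $\g$ is reductive, and let $g\in G$. Then
\[gG_k\qquad\text{and}\qquad\{h\in gG_k:\tr h\equiv\tr g\bmod\ell^{2k}\}\]
are cells of degree $O(\ell^{sk})$, uniformly in $g$. Their groups $U$ contain $G_{2k}$.
\end{lemma}

\begin{proof}
Both sets depend only on $gG_{2k}$. We may therefore assume that $g$ maximises the rank of $\Ad(g)-1$ on this coset. We claim that $\mathfrak z=\ker(\Ad(g)-1)$ is then abelian.

Take $X\in\g$ and $Y,Z\in\mathfrak z$, and put $\Phi(t)=\Ad(\exp(tX)g)-1$. As $t\to0$, we have $\Phi(t)Y/t\to[X,Y]$. If this limit were not in the image of $\Phi(0)$, then $\Phi(t)$ would have larger rank than $\Phi(0)$ for small $t\ne0$. So $[X,Y]\in(\Ad(g)-1)\g$. This subspace is orthogonal to $\mathfrak z$ for the Killing form $\kappa$, so
\[\kappa(X,[Y,Z])=\kappa([X,Y],Z)=0.\]
As $X$ is arbitrary and $\kappa$ is non-degenerate on $[\g,\g]$, the claim follows.

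Let $A$ be the abelian group generated by $g$ and $\exp(\ell^{k_0}(\mathfrak z\cap\g_0))$, and let $H=AG_k$. Then $H/G_k$ is abelian, and $[G:H]\ll\ell^{sk}$ by \eqref{eq:index}. This deals with $gG_k$.

Next, define $\tau\colon G_k\to\OO/\ell^{2k}\OO$ by $\tau(\gamma)=\tr(g(\gamma-1))$. This is a homomorphism, because $(\gamma-1)(\gamma'-1)\equiv0\bmod\ell^{2k}$. Its kernel $U$ contains $G_{2k}$, and the second set is $gU$. Every $h\in H$ satisfies $h^{-1}gh\equiv g\bmod\ell^k$, so $\tau(h\gamma h^{-1})=\tau(\gamma)$. Hence $U\lhd H$ and $G_k/U$ is central in $H/U$. Since $A$ is abelian, so is $H/U$.
\end{proof}

For $a\in\OO$, write $C_a=\{g\in G:\tr g=a\}$.

\begin{proposition}\label{prop:trace}
Suppose that $\g$ is reductive and $D\ge1$.
\begin{enumerate}
\item If $r\ge1$ and $\mu\{g:\tr g\equiv a\bmod\ell^j\}\ll\ell^{-rj}$ for all $j$, then $C_a$ has type $\big(\frac s{2r},\frac{D-r}{2r}\big)$. If the hypothesis is uniform in $a$, then so is the conclusion.
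\item If $1\in\g$ and $a\ne0$, then $C_a$ has type $\big(\frac s2,\frac{D-1}2\big)$.
\item If an analytic function on a compact open subset of $G$ vanishes on no non-empty open set, then its zero set has type $(s,D-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By the hypothesis with $j=k$, the set $C_a$ meets $O(\ell^{(D-r)k})$ cosets of $G_k$. Choose $g\in C_a$ in each of them, and take the second cell of Lemma~\ref{lem:cells}. These cells are disjoint and cover $C_a$. On each of them the trace is congruent to $a$ modulo $\ell^{2k}$, so their total measure is $O(\ell^{-2rk})$. Take $Q=\ell^{2rk}$.

(ii) The group $G$ contains the scalars $z\in1+\ell^{k_0}\Zl$. If $\tr(zg)\equiv\tr(z'g)\equiv a\bmod\ell^j$, then $(z-z')a\equiv0\bmod\ell^j$. So, for each $g$, the congruence confines $z$ to a set of measure $O_a(\ell^{-j})$. Averaging over $g$ shows that (i) applies with $r=1$.

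(iii) By \cite[\S3.2, Thm.~8]{Ser}, a closed analytic subset of $\Zl^D$ of dimension less than $D$ meets $O(\ell^{(D-1)k})$ residue classes modulo $\ell^k$. So the zero set meets $O(\ell^{(D-1)k})$ cosets of $G_k$. These are cells by Lemma~\ref{lem:cells}. Take $Q=\ell^k$.
\end{proof}

The next lemma supplies the hypothesis of (i) uniformly in $a$.

\begin{lemma}\label{lem:measure}
Uniformly for $g\in\GL_4(\Zl)$ and $a\in\Zl$, the set of $\gamma\in\Sp_4(\Zl)$ with $\tr(g\gamma)\equiv a\bmod\ell^j$ has measure $O_\ell(\ell^{-j})$.
\end{lemma}

\begin{proof}
Let $\omega$ be the symplectic form, and let $P\subset\Zl^4$ be a plane on which it is unimodular. For a matrix $b$, write $b_P$ for the $P$-block of $b$ with respect to $\Zl^4=P\oplus P^\perp$. If $b\not\equiv0\bmod\ell$, there are $u,v$ such that $\omega(u,v)$ and $\omega(bu,v)$ are units, and then $b_P\not\equiv0\bmod\ell$ for $P=\Zl u+\Zl v$. Only the residues of $u$ and $v$ matter, so finitely many planes suffice for all $b$.

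For $h\in\SL(P)\subset\Sp_4(\Zl)$, we have $(bh)_P=b_Ph$ and $\tr(bh)=\tr(b_Ph)+\tr(b_{P^\perp})$. By integrating over cosets of $\SL(P)$, we reduce to showing that $\tr(b_Ph)=c$ has $O(\ell^{2j})$ solutions $h\in\SL_2(\Z/\ell^j\Z)$, uniformly in $c$ and in $b_P\not\equiv 0\bmod\ell$.

After multiplying on both sides by elements of $\SL_2(\Zl)$, we may take $b_P=\mathrm{diag}(1,d)$. For $h=\left(\begin{smallmatrix}w&y\\z&t\end{smallmatrix}\right)$, the equations become
\[w=c-dt,\qquad yz=-(dt^2-ct+1).\]
There are at most $\ell^{j-i}$ values of $y$ with $\gcd(y,\ell^j)=\ell^i$. For each of them we need $dt^2-ct+1\equiv0\bmod\ell^i$. If $i\ge1$, then $t$ is a unit and $1/t$ satisfies a monic quadratic congruence, which has at most $2\ell^{i/2}$ solutions modulo $\ell^i$. So there are at most $2\ell^{j-i/2}$ values of $t$, and then $\ell^i$ values of $z$. The total is at most $\sum_i2\ell^{2j-i/2}\ll\ell^{2j}$.
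\end{proof}

\subsection{Cells attached to planes}

\begin{proposition}\label{prop:planes}
Let $V$ be a non-degenerate quadratic space over $\Ql$ of dimension $m\ge3$, and let $G$ be a compact open subgroup of $\mathrm O(V)$. Then
\[C=\{h\in G:\det h=1,\ \det(1+h)=0\}\]
has type $(m-2,m-2)$.
\end{proposition}

\begin{proof}
Choose a $G$-stable lattice $\Lambda$ with $\langle\Lambda,\Lambda\rangle\subset\Zl$, and use it to define the groups $G_k$. By a \emph{plane} we mean a direct summand of $\Lambda$ of rank two.

\smallskip\noindent\emph{Step 1: every $h\in C$ acts as $-1$ on a plane.}
The generalised $(-1)$-eigenspace of $h$ is non-degenerate. Its dimension is even, because $\det h=1$ and the eigenvalues other than $\pm1$ come in inverse pairs. On this space $-h=\exp X$, where $X$ is nilpotent and skew. A skew map has even rank, so $\ker(1+h)=\ker X$ has even, positive dimension.

\smallskip\noindent\emph{Step 2: the cell.}
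Let $h\in G$ act as $-1$ on a plane $W$. Put
\[U_0=\{\gamma\in G:(\gamma-1)W\subset\ell^k\Lambda\}.\]
For $\gamma\in U_0$, define a bilinear form on $W$ by
\[\eta_\gamma(u,v)=\langle(\gamma-1)u,v\rangle\bmod\ell^{2k}.\]
It is alternating, since $2\langle(\gamma-1)u,u\rangle=-\langle(\gamma-1)u,(\gamma-1)u\rangle$. Moreover, $\eta_{\gamma\gamma'}=\eta_\gamma+\eta_{\gamma'}$, since
\[\langle(\gamma-1)(\gamma'-1)u,v\rangle=\langle(\gamma'-1)u,(\gamma^{-1}-1)v\rangle\equiv0\bmod\ell^{2k}.\]
Let $U$ be the kernel of $\gamma\mapsto\eta_\gamma$. It contains $G_{2k}$.

Choose a non-zero endomorphism $J$ of $W\otimes\Ql$ with trace zero and with $\langle Jw,w\rangle=0$ for all $w$. If the quadratic form is non-zero on $W$, we can take $Jw=\langle w,u\rangle v-\langle w,v\rangle u$, where $u,v$ is a basis of $W$. Otherwise any non-zero $J$ of trace zero will do. Let
\[A=\{\gamma\in G:\gamma W=W,\ \gamma|_W\in\Ql[J],\ \det(\gamma|_W)=1\}.\]
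This group contains $h$ and normalises $U_0$. Put $H=AU_0$. An automorphism of $W$ of determinant one preserves every alternating form, so $U\lhd H$ and $U_0/U$ is central in $H/U$. Commutators of elements of $A$ act trivially on $W$, so they lie in $U$. Thus $H/U$ is abelian, and $hU$ is a cell.

\smallskip\noindent\emph{Step 3: its degree and measure.}
Identify $\g=\mathfrak{so}(V)$ with the space of alternating forms on $V$. Restriction maps $\g$ onto the space of $\phi\colon W\otimes\Ql\to V$ with $\langle\phi w,w\rangle=0$ for all $w$. This space has dimension $2m-3$ and contains $J$. Hence $\mathfrak a=\{X\in\g:X|_W\in\Ql J\}$ has codimension $2m-4$. Since $A$ contains $\exp(\ell^{k_0}(\mathfrak a\cap\g_0))$ and $H\supset AG_k$, \eqref{eq:index} gives
\[[G:H]\ll\ell^{(2m-4)k}.\]

Let $u,v$ be a basis of $W$. On $\g_0$, the linear map $X\mapsto(Xu,Xv)$ has rank $2m-3$, and the linear form $X\mapsto\langle Xu,v\rangle$ is non-zero. The pairs $(u,v)$ that span a plane form a compact set, so the non-zero elementary divisors of these two maps have bounded valuation, independently of $W$.

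For $X\in\ell^{k_0}\g_0$, the matrix $\exp X-1$ is an element of $\GL(\Lambda)$ times $X$. So $\exp X\in U_0$ if and only if $Xu,Xv\in\ell^k\Lambda$. It follows that
\[\mu(U_0)\le[G:G_{k_0}]\,\mu(U_0\cap G_{k_0})\ll\ell^{-(2m-3)k}.\]
For $X\in\g_0$, we have $\eta_{\exp(\ell^kX)}(u,v)=\ell^k\langle Xu,v\rangle\bmod\ell^{2k}$, so $[U_0:U]\gg\ell^k$. Therefore $\mu(U)\ll\ell^{-(2m-2)k}$.

\smallskip\noindent\emph{Step 4: the cover.}
Suppose that $h'\in G$ acts as $-1$ on a plane $W'$ with the same image as $W$ in $\Lambda/\ell^k\Lambda$. We claim that $\gamma=h^{-1}h'$ lies in $U$. Let $u,v\in W$, and write $u=u'+\ell^ky$ with $u'\in W'$ and $y\in\Lambda$. Then
\[(\gamma-1)u=h^{-1}(h'+1)u=\ell^kh^{-1}(h'+1)y,\]
so $\gamma\in U_0$. As $hv=-v$ and $(h'^{-1}+1)v\in\ell^k\Lambda$, we also have
\[\langle(\gamma-1)u,v\rangle=-\ell^k\langle y,(h'^{-1}+1)v\rangle\equiv0\bmod\ell^{2k}.\]
This proves the claim. Hence $C$ is covered using at most one cell for each rank two direct summand of $\Lambda/\ell^k\Lambda$. There are $O(\ell^{(2m-4)k})$ such summands, so the total measure is $O(\ell^{-2k})$. Take $Q=\ell^{2k}$.
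\end{proof}

\section{The Chebotarev density theorem}\label{sec:cheb}

For a number field $K$, write $n_K$ for its degree and $\Delta_K$ for the absolute value of its discriminant. For an abelian extension $L/K$ and $\sigma\in\Gal(L/K)$, let $\pi_\sigma(x,L/K)$ count the unramified primes of $K$ of norm at most $x$ with Frobenius $\sigma$. Put
\[\mathcal L(L/K)=\log\Big(2\Delta_K\,n_K^{n_K}\max_\chi\Nm\mathfrak f_\chi\Big),\]
where $\mathfrak f_\chi$ runs over the conductors of the characters of $\Gal(L/K)$.

\subsection{Abelian extensions}

Our unconditional input is the following special case of a theorem of Thorner and Zaman.

\begin{theorem}[{\cite[Thm.~1.1]{TZ}}]\label{thm:tz}
There is an absolute constant $c_1$ such that, if $L/K$ is abelian and $\log x\ge c_1\mathcal L(L/K)$, then
\[\pi_\sigma(x,L/K)\ll\frac{\Li(x)}{[L:K]},\]
with an absolute implied constant.
\end{theorem}

The conditional counterpart is standard. For $\theta=1/2$ compare \cite[Thm.~2.3]{Zyw}, and see \cite{FSW} for an effective Chebotarev theorem under $\mathrm{QRH}(\theta)$.

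\begin{lemma}\label{lem:qrh}
Assume $\mathrm{QRH}(\theta)$. If $L/K$ is abelian and $x\ge 4$, then
\[\pi_\sigma(x,L/K)\ll_\theta\frac{x}{[L:K]\log x}+\frac{x^\theta}{\log x}\mathcal L(L/K).\]
\end{lemma}

\begin{proof}
Write $\mathcal L=\mathcal L(L/K)$. Fix a smooth $w\ge0$, supported in $[1/4,2]$, with $w\ge1$ on $[1/2,1]$. Its Mellin transform $\widetilde w$ is entire and decays rapidly in vertical strips. View each character $\chi$ of $\Gal(L/K)$ as a primitive Hecke character. Then
\[\sum_{\p,\,j\ge1}\chi(\p)^j\log(\Nm\p)\,w\Big(\frac{\Nm\p^j}x\Big)=-\frac1{2\pi i}\int_{(2)}\frac{L'}{L}(z,\chi)\widetilde w(z)x^z\,dz.\]
Since $\zeta_L=\prod_\chi L(\cdot,\chi)$, all zeros of $L(z,\chi)$ have real part at most $\theta$. The number of non-trivial zeros with imaginary part in $[t,t+1]$ is $O(\mathcal L\log(|t|+2))$. The same bound holds for $(L'/L)(-1/2+it,\chi)$, and the order of vanishing at $0$ is at most $n_K$; see \cite[\S\S5--6]{LO}. Moving the contour to $\mathrm{Re}\,z=-1/2$, we find that the sum is $1_{\chi=1}\widetilde w(1)x+O(x^\theta\mathcal L)$.

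Now multiply by $\overline\chi(\sigma)$ and average over $\chi$. Each prime power receives a non-negative weight, because the characters unramified at $\p$ form a group. So the primes with Frobenius $\sigma$ and norm in $(x/2,x]$ satisfy $\sum\log\Nm\p\ll x/[L:K]+x^\theta\mathcal L$. The lemma follows by summing over dyadic intervals, as there are $O(n_K)$ primes of norm at most $4$.
\end{proof}

\subsection{From covers to primes}

Let $G$ be as in Section~\ref{sec:cover}, and let $\rho\colon\GQ\to G$ be a continuous surjection that is unramified outside a finite set $\Sigma$. For a conjugation-stable set $C\subset G$, put
\[\pi_C(x)=\#\{p\le x:p\notin\Sigma,\ \rho(\Frob_p)\in C\}.\]

\begin{proposition}\label{prop:count}
Suppose that $C$ is conjugation-stable and has type $(d,e)$, with $d>0$ and $e\ge0$. Then
\[\pi_C(x)\ll\frac x{\log x}\Big(\frac{\log\log x}{\log x}\Big)^{1/d}.\]
Under $\mathrm{QRH}(\theta)$, we have $\pi_C(x)\ll\mathcal E_{1/(e+1)}(x)$. The implied constants depend only on $\rho$, $\theta$, $d$, $e$ and the constants in Definition~\ref{def:type}.
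\end{proposition}

\begin{proof}
Let $Q\ge2$, and take cells $g_iU_i\subset H_i$ as in Definition~\ref{def:type}. Let $K_i$ and $L_i$ be the fixed fields of $\rho^{-1}(H_i)$ and $\rho^{-1}(U_i)$. Then $L_i/K_i$ is abelian, and $g_iU_i$ is an element $\sigma_i$ of its Galois group.

Suppose that $h=\rho(\Frob_p)\in C$. The primes of $K_i$ of norm $p$ correspond to the cosets $H_i\gamma$ with $\gamma h\gamma^{-1}\in H_i$, and the Frobenius of such a prime is $\gamma h\gamma^{-1}U_i$. The number of them with Frobenius $\sigma_i$ is therefore
\[n_{K_i}\,\mu\{\gamma\in G:\gamma h\gamma^{-1}\in g_iU_i\}.\]
As $i$ varies, these sets of $\gamma$ cover $G$. Hence
\begin{equation}\label{eq:sum}
\pi_C(x)\le\sum_i\frac{\pi_{\sigma_i}(x,L_i/K_i)}{n_{K_i}}.
\end{equation}

All the $L_i$ lie in the field $\widetilde L$ cut out by some $G/G_j$ with $j\ll\log Q$. This field is Galois over $\Q$, is unramified outside $\Sigma$, and has degree $Q^{O(1)}$. By \cite[Prop.~5]{Ser},
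\[\frac{\log\Delta_{\widetilde L}}{n_{\widetilde L}}\le\sum_{p\in\Sigma}\log p+\log n_{\widetilde L}\ll\log Q,\]
and the same bound follows for every subfield. A character $\chi$ of $\Gal(L_i/K_i)$ of order $r$ cuts out a field of degree $rn_{K_i}$. By the conductor-discriminant formula, the discriminant of that field is at least $(\Delta_{K_i}\Nm\mathfrak f_\chi)^{\varphi(r)}$. The prime factors of $r$ divide $\ell[G:G_1]$, so $r\ll\varphi(r)$. We conclude that
\begin{equation}\label{eq:conductor}
\mathcal L(L_i/K_i)\ll n_{K_i}\log Q\ll Q^d\log Q.
\end{equation}

Take $Q=c_2(\log x/\log\log x)^{1/d}$, with $c_2$ small and $x$ large. By \eqref{eq:conductor}, Theorem~\ref{thm:tz} applies to every term of \eqref{eq:sum}. Since $n_{K_i}[L_i:K_i]=1/\mu(U_i)$, we obtain $\pi_C(x)\ll\Li(x)/Q$, which is the first bound.

Under $\mathrm{QRH}(\theta)$, Lemma~\ref{lem:qrh}, \eqref{eq:sum} and \eqref{eq:conductor} give
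\[\pi_C(x)\ll\frac x{Q\log x}+Q^e\,\frac{x^\theta\log Q}{\log x}.\]
The second bound follows on taking $Q^{e+1}=x^{1-\theta}/\log x$.
\end{proof}

\section{Unconditional bounds on $\pi_f(x,a)$}\label{sec:uncond}

We may assume that $a\in E$ is an algebraic integer, since otherwise $\pi_f(x,a)=0$. In the first two subsections, $\ell$, $\iota$, $G$ and $\g$ are as in Lemma~\ref{lem:choice}, and we identify $a$ with $\iota(a)$. For any $g\in\GSp_4$, the rank of $\Ad(g)-1$ on $\mathfrak{gsp}_4$ is at most $8$. So Lemma~\ref{lem:choice}(iii) shows that $D\le11$ and that we may take $s=8$.

\subsection{The case $a\ne0$}

\begin{proposition}\label{prop:nonzero}
If $a\ne0$, then $C_a$ has type $(4,5)$.
\end{proposition}

\begin{proof}
If $1\in\g$, this is Proposition~\ref{prop:trace}(ii).

Suppose that $1\notin\g$. The similitude has infinite image, as $k_1+k_2-3\ge1$. So $\g$ has a non-zero central element, which is semisimple and non-scalar by Lemma~\ref{lem:choice}. Its centraliser in $\mathfrak{gsp}_4$ is a proper Levi subalgebra, of dimension at most $5$, and it contains $\g\oplus\Ql\cdot1$. Hence $D\le4$, and we may take $s=4$. By Proposition~\ref{prop:trace}(iii), it suffices to show that the trace is not identically $a$ on any coset $gG_k$.

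Suppose that it is. We may choose $g$ in this coset so that $\nu=\simil(g)$ is not a root of unity. Let $\lambda_1,\dots,\lambda_4$ be the eigenvalues of $g$, and let $r=[G:G_k]$. Then $\sum_i\lambda_i^{1+rj}=a$ for all $j\ge0$. Distinct geometric progressions are linearly independent, so
\[\sum_{\lambda_i^r=1}\lambda_i=a,\qquad\sum_{\lambda_i^r=\nu^r}\lambda_i=0.\]
The map $\lambda\mapsto\nu/\lambda$ permutes the eigenvalues, so the second sum equals $\nu\sum_{\lambda_i^r=1}\lambda_i^{-1}$. This is $\nu$ times a Galois conjugate of the first sum, which contradicts $a\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncond}\textup{(i)}]
We have $\pi_f(x,a)=\pi_{C_a}(x)+O(1)$. Apply Propositions~\ref{prop:nonzero} and~\ref{prop:count}.
\end{proof}

\subsection{The case $a=0$}

Let $G'=\std(G)$, with Lie algebra $\g'$ and dimension $D'$, and put
\[C=\{h\in G':\det(1+h)=0\}.\]
Let $C^\circ$ be the interior of $C$, and let $C'=C\setminus C^\circ$. Both sets are conjugation-stable. On each coset of a small open normal subgroup, $\det(1+h)$ is given by a single convergent power series. So $C^\circ$ is a union of such cosets, and its measure $\delta_f$ is rational. By \eqref{eq:std}, applied to $\std\circ\rho_\iota$,
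\begin{equation}\label{eq:split}
\pi_f(x,0)=\pi_{C^\circ}(x)+\pi_{C'}(x)+O(1).
\end{equation}

\begin{proposition}\label{prop:zero}
The set $C'$ has type $(3,3)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:choice}, $\g'\otimes\Qlb$ is a reductive subalgebra of $\mathfrak{gsp}_4/\Qlb\cong\mathfrak{sp}_4$ whose centre consists of semisimple elements. If the centre is non-zero, this subalgebra lies in a Levi subalgebra isomorphic to $\mathfrak{gl}_2$. Otherwise it is semisimple, and so it is $0$, a copy of $\mathfrak{sl}_2$, the block subalgebra $\mathfrak{sl}_2\times\mathfrak{sl}_2$, or $\mathfrak{sp}_4$. In particular, $D'\le4$ or $D'\in\{6,10\}$.

If $D'=0$, then $C'$ is empty. If $1\le D'\le4$, we may take $s=3$ for $G'$. This is clear for $D'\le3$, and for $D'=4$ it holds because every automorphism of $\mathfrak{sl}_2$ fixes a non-zero vector. Now apply Proposition~\ref{prop:trace}(iii) on $G'\setminus C^\circ$.

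If $D'\in\{6,10\}$, then $\g\otimes\Qlb$ has an element with four distinct eigenvalues. Hence so do $\g$ and $G$. By Lemma~\ref{lem:choice}(iv), $G'\subset\SO(V_5)$, where $V_5$ is now taken over $\Ql$. If $D'=10$, then $G'$ is open, and Proposition~\ref{prop:planes} applies with $m=5$.

Finally, let $D'=6$. Then $V_5=V_1\perp V_4$, where $V_1$ is the line killed by $\g'$. Both summands are $G'$-stable, and $h\in G'$ acts on $V_1$ by $\det(h|_{V_4})=\pm1$. So $G'$ embeds in $\mathrm O(V_4)$, as an open subgroup. The elements that act by $-1$ on $V_1$ form an open subset of $C$. Thus every element of $C'$ has determinant one and eigenvalue $-1$ on $V_4$. Proposition~\ref{prop:planes} with $m=4$ shows that $C'$ has type $(2,2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncond}\textup{(ii)}]
The Chebotarev theorem in a fixed finite extension \cite{LO} gives $\pi_{C^\circ}(x)=\delta_f\Li(x)+O_f(x/(\log x)^2)$. Combine this with \eqref{eq:split} and Propositions~\ref{prop:zero} and~\ref{prop:count}.
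\end{proof}

\subsection{Non-exceptional forms}

\begin{proposition}\label{prop:nonexc}
Let $G$ be the image in Corollary~\ref{cor:image}, viewed in $\GL_4(\OO)$ with $\OO=\Zl^n$. Then $C_a$ has type $\big(4,\frac{9n+1}{2n}\big)$, uniformly in $a\in\OO$.
\end{proposition}

\begin{proof}
The Lie algebra of $G$ is reductive, $D=10n+1$, and we may take $s=8n$. Applying Lemma~\ref{lem:measure} in each factor, on each coset of $\Sp_4(\Zl)^n$, gives $\mu\{g:\tr g\equiv a\bmod\ell^j\}\ll\ell^{-nj}$ uniformly in $a$. Now use Proposition~\ref{prop:trace}(i) with $r=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncond}\textup{(iii)}]
Apply Propositions~\ref{prop:nonexc} and~\ref{prop:count} to the element $(\iota_1(a),\dots,\iota_n(a))$ of $\OO$. This gives the bound of part (i) uniformly in $a$, including $a=0$. Comparison with part (ii) shows that $\delta_f=0$.
\end{proof}

\subsection{Other Galois representations}

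\begin{proof}[Proof of Theorem \ref{thm:general}]
The Lie algebra of $G$ is reductive, because $\rho$ is semisimple. Combine Proposition~\ref{prop:count} with Proposition~\ref{prop:trace}(ii) in the first case, and with Proposition~\ref{prop:planes} in the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:av}]
The $\ell$-adic representation of an abelian variety is semisimple \cite{Fal}, and its image contains an open group of scalars \cite{Bog}. The image lies in $\GSp_{2g}(\Ql)$, so Theorem~\ref{thm:general}(i) applies with $s=2g^2$. For the newform, the image is open in $\GL_2(\Ql)$ \cite{Rib}. For a non-zero eigenvalue we use part (i) with $s=2$. For the eigenvalue zero we apply part (ii) to the adjoint representation, with $m=3$.
\end{proof}

\section{Conditional bounds on $\pi_f(x,a)$}\label{sec:cond}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
We use the covers of Section~\ref{sec:uncond} with the second bound of Proposition~\ref{prop:count}, which gives $\beta=1/(e+1)$. Proposition~\ref{prop:nonzero} has $e=5$, which proves (i). Proposition~\ref{prop:nonexc} has $e=(9n+1)/(2n)$, which proves (iii).

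For (ii), Proposition~\ref{prop:zero} gives $\pi_{C'}(x)\ll\mathcal E_{1/4}(x)$. Under $\mathrm{QRH}(\theta)$, the explicit formula of \cite{LO} in a fixed extension gives $\pi_{C^\circ}(x)=\delta_f\Li(x)+O(x^{\theta+\epsilon})$ for every $\epsilon>0$. Since $\theta<1-(1-\theta)/4$, the result follows from \eqref{eq:split}.
\end{proof}

\section{The limits of the method}\label{sec:limits}

Let $\ell$ be odd, let $G=\GSp_4(\Zl)$, and let $a\in\Zl$. A \emph{majorant} is a finite linear combination $\phi=\sum_\chi c_\chi\chi$ of continuous irreducible complex characters of $G$, such that $\phi\ge0$ on $G$ and $\phi\ge1$ on $C_a$. Put
\[T(\phi)=\max_{c_\chi\ne0}\chi(1),\qquad R(\phi)=\sum_\chi|c_\chi|\chi(1).\]
The second quantity is the Littlewood norm of \cite{Bel}. Given a cover of type $(d,e)$, we can add the indicator functions of its cells and average over conjugation. The result is a combination of characters induced from the groups $H_i$. It is a majorant with $\int\phi\ll1/Q$, $T(\phi)\ll Q^d$ and $R(\phi)\ll Q^e$. We now show that no majorant does better than those constructed above.

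\begin{proposition}\label{prop:optimal}
Let $(d,e)=(4,5)$ if $a\ne0$, and let $(d,e)=(3,3)$ if $a=0$. Every majorant satisfies
\[\int\phi\,d\mu\gg_{\ell,a}\max\big(T(\phi)^{-1/d},R(\phi)^{-1/e}\big).\]
\end{proposition}

\begin{proof}
For $g\in G$, put $Y(g)=g-g^*\in\mathfrak{sp}_4$ and $S(g)=g+g^*-\frac12\tr g\in V_5$. These matrices commute, and together with $\tr g$ they determine $g$. Since $Y(g)^2=(g+g^*)^2-4\simil(g)$ and $S(g)^2$ is scalar,
\begin{equation}\label{eq:YS}
\text{the traceless part of }Y(g)^2\text{ is }(\tr g)S(g).
\end{equation}
For $X\in\mathfrak{sp}_4$, we have $\tr(gX)=\frac12\tr(Y(g)X)$.

Choose $g_0\in\SL_2(\Zl)\times\SL_2(\Zl)\subset G$ whose blocks have distinct traces $t_1,t_2\ne\pm2$ with $t_1+t_2=a$. Then $Y(g_0)$ is semisimple, with non-zero eigenvalues $\pm y_1,\pm y_2$ satisfying $y_1^2-y_2^2=a(t_1-t_2)$. So $\ad Y(g_0)$ has rank $2d$ on $\mathfrak{sp}_4$, and rank at least $2$ on $V_5$. Fix a compact open neighbourhood $\Omega$ of $g_0$ on which minors witnessing these ranks are bounded away from zero. From now on, $k$ is large in terms of $\Omega$.

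Let $F_k$ be $\ell^{2k}$ times the indicator function of $\{g\in\Omega:\tr g\equiv a\bmod\ell^{2k}\}$. The trace is a submersion at $g_0$, so $\int F_k\gg1$. Writing $\mathbf e$ for the standard character of $\Ql/\Zl$, we have on $\Omega$
\[F_k(g)-F_{k-1}(g)=\sum_{t\bmod\ell^{2k},\ \ell^2\nmid t}\mathbf e\big(t(\tr g-a)/\ell^{2k}\big).\]
The left side is supported on the cosets $gG_k\subset\Omega$ with $\tr g\equiv a\bmod\ell^k$. Let $g$ run over representatives of these cosets, and define characters of $G_k$ by
\[\psi_{t,g}(\gamma)=\mathbf e\big(t\tr(g(\gamma-1))/\ell^{2k}\big).\]
Let $\varpi$ be an irreducible unitary representation with character $\chi$, and let $\Pi_{t,g}$ be the projection onto the subspace on which $G_k$ acts by $\overline\psi_{t,g}$. Integrating over each coset, and using $|\tr(\varpi(g)\Pi_{t,g})|\le\operatorname{rank}\Pi_{t,g}$, we obtain
\begin{equation}\label{eq:ranks}
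\Big|\int\chi\,(F_k-F_{k-1})\,d\mu\Big|\ll\ell^{-11k}\sum_{t,g}\operatorname{rank}\Pi_{t,g}.
\end{equation}

The character $\psi_{t,g}$ determines $ta$ and $tY(g)$ modulo $\ell^k$. Its stabiliser in $G$ therefore fixes $Y(g)$ modulo $\ell^{k-1}$. An element $\exp X\in G_1$ does so only if $[X,Y(g)]\equiv0\bmod\ell^{k-1}$, so the stabiliser has index $\gg\ell^{2dk}$. By Clifford's theorem, the right side of \eqref{eq:ranks} vanishes unless $\chi(1)\gg\ell^{2dk}$.

Next we count the pairs $(t,g)$ that give a fixed character. If $a\ne0$, there are $O(\ell^k)$ choices of $t$. Each leaves $O(1)$ choices for $Y(g)$ modulo $\ell^k$, and hence $O(1)$ choices for $g$, by \eqref{eq:YS}. If $a=0$, there are at most $\ell^{2k}$ choices of $t$. Each leaves $O(1)$ choices for $Y(g)$, and then $O(\ell^{3k})$ choices for $S(g)$, which must commute with $Y(g)$. In both cases there are $O(\ell^{(11-2e)k})$ pairs. So \eqref{eq:ranks} is $O(\ell^{-2ek}\chi(1))$.

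Since $\phi$ is locally constant, we have $\phi\ge1$ on the support of $F_j$ for all large $j$. For such $j>k$,
\[1\ll\int\phi F_j\le\ell^{2k}\int\phi+\sum_{k<i\le j}\Big|\int\phi\,(F_i-F_{i-1})\Big|.\]
The last sum is $O(\ell^{-2ek}R(\phi))$, and it vanishes when $\ell^{2dk}$ exceeds a fixed multiple of $T(\phi)$. Note that $T(\phi),R(\phi)\ge1$. The two bounds follow on choosing $k$ minimal such that $\ell^{2ek}/R(\phi)$, respectively $\ell^{2dk}/T(\phi)$, exceeds a large constant.
\end{proof}

Even assuming Artin's conjecture, estimating the characters of $\phi$ one at a time under $\mathrm{QRH}(\theta)$ gives a bound of the shape $x\int\phi+x^\theta R(\phi)$, up to logarithms. The classical zero-free regions control a character only when $\chi(1)\ll\log x$. In this sense, the exponents in parts (i) and (ii) of Theorems~\ref{thm:uncond} and~\ref{thm:cond} are the best that majorants on $\GSp_4(\Zl)$ can give. Proposition~\ref{prop:optimal} says nothing about arguments that vary $\ell$ or that use other information about $f$.

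\begin{thebibliography}{CDSS17}

\bibitem[Bel16]{Bel} J.~Bella\"iche, \emph{Th\'eor\`eme de Chebotarev et complexit\'e de Littlewood}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

\bibitem[Bog80]{Bog} F.~Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques}, C. R. Acad. Sci. Paris \textbf{290} (1980).

\bibitem[CDSS17]{CDSS} A.~C.~Cojocaru, R.~Davis, A.~Silverberg and K.~E.~Stange, \emph{Arithmetic properties of the Frobenius traces defined by a rational abelian variety}, Int. Math. Res. Not. (2017).

\bibitem[CW22]{CW} A.~C.~Cojocaru and T.~Wang, \emph{Bounds for the distribution of the Frobenius traces associated to a generic abelian variety}, arXiv:2207.02913.

\bibitem[CT26]{CT} Cureton and Thorner, \emph{A quasi-Riemann hypothesis for Dedekind zeta functions}, preprint (2026), hexagon:2610.00200.

\bibitem[Fal83]{Fal} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983).

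\bibitem[FSW26]{FSW} C.~Frei, E.~Sofos and M.~Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.

\bibitem[Hil95]{Hil} G.~Hill, \emph{Regular elements and regular characters of $\GL_n(\mathcal O)$}, J. Algebra \textbf{174} (1995).

\bibitem[Hui25]{Hui} C.-Y.~Hui, \emph{On distribution of supersingular primes of abelian varieties and K3 surfaces}, arXiv:2504.08088.

\bibitem[KKW22]{KKW} A.~Kumar, M.~Kumari and A.~Weiss, \emph{On the Lang--Trotter conjecture for Siegel modular forms}, arXiv:2201.09278.

\bibitem[LO77]{LO} J.~C.~Lagarias and A.~M.~Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in Algebraic Number Fields, Academic Press, 1977.

\bibitem[LT76]{LT} S.~Lang and H.~Trotter, \emph{Frobenius distributions in $\GL_2$-extensions}, Lecture Notes in Math. \textbf{504}, Springer, 1976.

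\bibitem[Liu26]{Liu} B.~Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem[MMS88]{MMS} M.~R.~Murty, V.~K.~Murty and N.~Saradha, \emph{Modular forms and the Chebotarev density theorem}, Amer. J. Math. \textbf{110} (1988).

\bibitem[Mur99]{Mur} V.~K.~Murty, \emph{Frobenius distributions and Galois representations}, Proc. Sympos. Pure Math. \textbf{66}, Part 1 (1999).

\bibitem[Ope26]{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint (2026), github.com/openai/math.

\bibitem[Rib85]{Rib} K.~Ribet, \emph{On $\ell$-adic representations attached to modular forms II}, Glasgow Math. J. \textbf{27} (1985).

\bibitem[Ser81]{Ser} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981).

\bibitem[Shi68]{Shi} T.~Shintani, \emph{On certain square-integrable irreducible unitary representations of some $\mathfrak p$-adic linear groups}, J. Math. Soc. Japan \textbf{20} (1968).

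\bibitem[TZ18]{TZ} J.~Thorner and A.~Zaman, \emph{A Chebotarev variant of the Brun--Titchmarsh theorem and bounds for the Lang--Trotter conjectures}, Int. Math. Res. Not. (2018).

\bibitem[Wan90]{Wan} D.~Wan, \emph{On the Lang--Trotter conjecture}, J. Number Theory \textbf{35} (1990).

\bibitem[Wang24]{Wang} T.~Wang, \emph{Distribution of supersingular primes for abelian surfaces}, arXiv:2402.12218.

\bibitem[Wei22]{Wei} A.~Weiss, \emph{On the images of Galois representations attached to low weight Siegel modular forms}, J. London Math. Soc. \textbf{106} (2022); arXiv:1802.08537.

\bibitem[Zyw15]{Zyw} D.~Zywina, \emph{Bounds for the Lang--Trotter conjectures}, Contemp. Math. \textbf{655} (2015).

\end{thebibliography}

\end{document}
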